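\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[vmargin=3.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\defeq}{\triangleq}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hur}{\mathfrak{h}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
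\newcommand{\st}{\ ;\ }
\DeclareMathOperator{\dist}{dist}

\title{Characterization of the singularities of Sobolev mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which topological singularities a mapping of class $W^{s,p}$ can have when $sp$ is not an integer. For $s>0$, $p\ge1$ and $1\le k<sp<k+1\le n$, a current is the distributional Jacobian of a mapping in $W^{s,p}((0,1)^n,\mathbb{S}^k)$ if and only if it is both the boundary of an integer rectifiable current of finite mass and the differential of a form in $L^{sp/k}$. This is a case of a criterion for targets whose fundamental group acts trivially on $\pi_k$ and whose real Hurewicz homomorphism has a finite kernel in degree $k$. Torsion singularities are measured by a double integral of Gagliardo type, and the least energy is obtained up to multiplicative constants. The condition on the kernel cannot be weakened. The same double integral characterizes the obstructions to lifting when the fundamental group is finite and possibly nonabelian.
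\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\defeq(0,1)^n$ and let $\cN\subset\Rset^\nu$ be a smooth compact connected manifold without boundary. For $s>0$ and $p\in[1,+\infty)$, we consider the \emph{Sobolev space of mappings} and the energy
\[
W^{s,p}(\Omega,\cN)\defeq\bigl\{u\in W^{s,p}(\Omega,\Rset^\nu)\st u\in\cN\text{ a.e.}\bigr\},
\qquad
E_{s,p}(u)\defeq\Bigl\lVert u-\int_\Omega u\Bigr\rVert_{W^{s,p}(\Omega)}^p.
\]
This energy is comparable to the Gagliardo energy if $s<1$ and to $\int_\Omega\abs{Du}^p$ if $s=1$. Throughout the paper, $k$ is an integer and
\begin{equation}\label{eq_range}
q\defeq sp,\qquad 1\le k<q<k+1\le n.
\end{equation}
Mappings in $W^{s,p}(\Omega,\cN)$ can then have singularities of codimension $k+1$, which carry elements of the homotopy group $\pi_k(\cN)$ and may be dense in $\Omega$. Our purpose is to decide which configurations of singularities occur, and how much energy they require.

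For $x,y\in\Omega$ and $I\subset\{1,\dotsc,n\}$, the \emph{box} $[x,y]_I$ is the product of the oriented segments $[x_i,y_i]$ for $i\in I$ and of the points $\{x_i\}$ for $i\notin I$. Measurable and negligible sets of boxes are defined through the parameter $(x,y)\in\Omega\times\Omega$. A mapping $u\in W^{s,p}(\Omega,\cN)$ is continuous on the boundary of almost every $(k+1)$-dimensional box $B$. Assume that $\cN$ is \emph{$k$-simple}, which means that $\pi_1(\cN)$ acts trivially on $\pi_k(\cN)$ (for $k=1$, that $\pi_1(\cN)$ is abelian). The singularities of $u$ are then recorded by the homotopy classes
\[
T_u(B)\defeq[u\vert_{\partial B}]\in\pi_k(\cN).
\]
By elementary obstruction theory, $T_u$ is a charge in the following sense.

\begin{definition}\label{def_charge}
A \emph{charge} is a measurable function $T$ from the $(k+1)$-dimensional boxes to $\pi_k(\cN)$ which, for every $m$ and almost every $(x^1,\dotsc,x^m)\in\Omega^m$, is a cocycle on the grid $\prod_{i=1}^n\{x^1_i,\dotsc,x^m_i\}$. That is, $T$ extends additively to the chains generated by the boxes with vertices in this grid, and it vanishes on boundaries. Charges that agree almost everywhere are identified.
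\end{definition}

For a measurable set of boxes $\cB$ and for a charge $T$, we put
\[
\cG_q(\cB)\defeq\sum_{I}\;\iint\limits_{\Omega\times\Omega}\frac{\mathbf 1_{\cB}([x,y]_I)}{\abs{x-y}^{n+q}}\dif x\dif y,
\qquad
\cG_q(T)\defeq\cG_q(\{B\st T(B)\ne0\}).
\]
We denote by $\hur:\pi_k(\cN)\to H_k(\cN;\Rset)$ the real Hurewicz homomorphism, and we write $\simeq$ for two-sided estimates with constants depending only on $n$, $s$, $p$ and $\cN$.

\begin{theorem}\label{theorem_main}
Assume that \eqref{eq_range} holds, that $\cN$ is $k$-simple and that $\ker\hur$ is finite. A charge $T$ is equal to $T_u$ for some $u\in W^{s,p}(\Omega,\cN)$ if and only if $\cG_q(T)<+\infty$ and there is a $k$-form $\omega\in L^{q/k}(\Omega)$ with values in $H_k(\cN;\Rset)$ such that
\begin{equation}\label{eq_flux}
\int_{\partial B}\omega=\hur(T(B))\qquad\text{for almost every $(k+1)$-dimensional box $B$}.
\end{equation}
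Moreover,
\[
\inf\bigl\{E_{s,p}(u)\st T_u=T\bigr\}\simeq\cG_q(T)+\inf\Bigl\{\int_\Omega\abs{\omega}^{q/k}\st\text{$\omega$ satisfies \eqref{eq_flux}}\Bigr\},
\]
and a single mapping $u$ gives the upper bound for all pairs $(s,p)$ with $sp=q$.
\end{theorem}

By the theorems of Hurewicz, Serre and Cartan--Serre, the assumptions hold for $(k-1)$-connected targets if $k\ge2$, for targets with an abelian fundamental group if $k=1$, for all compact connected Lie groups, and for all spheres $\Sset^m$ unless $m$ is even and $k=2m-1$. The two conditions on $T$ are necessary for every $k$-simple target, and they are never sufficient when $\ker\hur$ is infinite (Proposition~\ref{proposition_sharp}). If $\pi_k(\cN)$ is finite, as for $\pi_1(\Rset\mathbb P^2)$ or $\pi_4(\Sset^3)$, then \eqref{eq_flux} is void and the double integral $\cG_q(T)$ alone gives the least energy.

Under the assumptions of Theorem~\ref{theorem_main}, the possible singularities depend on $s$ and $p$ only through $sp$. They also form a group, even though the mappings themselves cannot be added: for any $u$ and $v$ there is $w$ with $T_w=T_u-T_v$ and $E_{s,p}(w)\le C(E_{s,p}(u)+E_{s,p}(v))$.

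When $\cN=\Sset^k$, singularities are classically described by the \emph{distributional Jacobian}. If $\alpha$ is the volume form of $\Sset^k$, normalized to have integral $1$, then $Ju\defeq d(u^*\alpha)$ for $u\in W^{1,k}(\Omega,\Sset^k)$. This covers $s\ge1$, and $J$ is extended to $W^{s,p}(\Omega,\Sset^k)$ by continuity when $s<1$ \cite{BBM2005,BousquetMironescu} (see Remark~\ref{remark_Jacobian}). We identify currents of dimension $n-m$ with $m$-forms having distributional coefficients, so that the boundary operator becomes $d$ up to a sign.

\begin{theorem}\label{theorem_Jacobian}
Assume that \eqref{eq_range} holds. A current $\Theta$ in $\Omega$ is equal to $Ju$ for some $u\in W^{s,p}(\Omega,\Sset^k)$ if and only if
\[
\Theta=dS=d\omega
\]
for some $(n-k)$-dimensional integer rectifiable current $S$ of finite mass and some $k$-form $\omega\in L^{q/k}(\Omega)$. In that case,
\[
\inf\bigl\{E_{s,p}(u)\st Ju=\Theta\bigr\}\simeq\inf\Bigl\{\int_\Omega\abs{\omega}^{q/k}\st d\omega=\Theta\Bigr\}.
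\]
\end{theorem}

For $k=1$, the singularities are the obstruction to lifting $u$ to the universal covering space $\widetilde\cN$, and we can also treat nonabelian groups. Let $G$ be the group of deck transformations. A \emph{connection} is a measurable function $A(x,y)\in G$ of the one-dimensional box with endpoints $x$ and $y$ such that $A(x,y)A(y,z)=A(x,z)$ for almost all $x,y,z$ on almost every line parallel to an axis. Its \emph{holonomy} around a two-dimensional box is the ordered product of its values on the four edges. Every measurable lifting $\tilde u:\Omega\to\widetilde\cN$ of a mapping $u\in W^{s,p}(\Omega,\cN)$ defines a connection $A_{\tilde u}$: the continuous lifting of $u\vert_{[x,y]}$ that starts at $\tilde u(x)$ ends at $A_{\tilde u}(x,y)\tilde u(y)$.

\begin{theorem}\label{theorem_lifting}
Assume that $1<q=sp<2\le n$ and that $\pi_1(\cN)$ is finite. Let $A$ be a connection and let $\cB_A$ be the set of two-dimensional boxes around which it has a nontrivial holonomy. Then $A=A_{\tilde u}$ for some measurable lifting $\tilde u$ of some $u\in W^{s,p}(\Omega,\cN)$ if and only if $\cG_q(\cB_A)<+\infty$. The infimum of $E_{s,p}(u)$ over these mappings is comparable to $\cG_q(\cB_A)$.
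\end{theorem}

The question comes from the theory of mappings into the circle, whose structure is described by linear spaces. Phases are controlled in the sum $W^{s,p}+W^{1,sp}$, and for $s<1$ the factorization $u=e^{i\varphi}v$, with $\varphi\in W^{s,p}$ and $v\in W^{1,sp}$, isolates the singularities in $v$ \cite{BourgainBrezis,Nguyen,Mironescu}. Together with the work of Bousquet \cite{Bousquet}, this determines the range of the Jacobian for $\Sset^1$ (see also \cite{BBM2004,Petrache,BrezisMironescuBook}). These arguments use the multiplication of the circle. As a step towards other targets, Rodiac and Van Schaftingen \cite{RodiacVanSchaftingen} characterized sums of fractional Sobolev spaces by the metric condition
\begin{equation}\label{eq_metric_sum}
\iint\limits_{\Omega\times\Omega}\min_{i}\frac{\abs{u(x)-u(y)}^{p_i}}{\abs{x-y}^{n+s_ip_i}}\dif x\dif y<+\infty,
\end{equation}
and liftings over general coverings were later described in the absence of topological obstructions \cite{MironescuVanSchaftingen,VanSchaftingen}. The theorems above describe the obstructions themselves. They apply to the $\cN$-valued mappings satisfying \eqref{eq_metric_sum}, with $q=\min_is_ip_i$, since these form a class lying between two fractional spaces with this value of $sp$.

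The least energy of prescribed singularities was first computed by Brezis, Coron and Lieb \cite{BrezisCoronLieb}. In the endpoint case $sp=k$, the Jacobians of mappings into $\Sset^k$ are the boundaries of integer rectifiable currents of finite mass, by Alberti, Baldo and Orlandi for $s=1$ \cite{AlbertiBaldoOrlandi} and by Bousquet and Mironescu in the fractional setting \cite{BousquetMironescu}. To our knowledge, the range had not been determined for any $k\ge2$ when $k<sp<k+1$, even in $W^{1,p}((0,1)^3,\Sset^2)$. Forms in $L^r$ with integer fluxes have been studied as weak curvatures in \cite{PetracheRiviere}. For other targets, singularities have been defined through flat chains \cite{PakzadRiviere,CanevariOrlandi2019,CanevariOrlandi2026} and, as we do here, through generic restrictions \cite{White,BPVS2025}. We do not characterize singularities of Hopf type \cite{HardtRiviere}, nor those of infinite nonabelian fundamental groups, and we work on the cube in order to leave the topology of the domain aside.

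\bigbreak

The necessity of our conditions (Proposition~\ref{proposition_necessary}) follows from known techniques. For the converse, we first write the charge as a series of dipoles carried by faces of finer and finer grids (Proposition~\ref{proposition_decomposition}), by a random version of the deformation of Federer and Fleming \cite{FedererFleming}. A dipole of degree $m$ costs an energy of order $m^{q/k}$, so the multiplicities must be kept bounded. We achieve this by retaining at each scale only the fractional parts of the fluxes of $\omega$.

We then have to sum the series within the target (Proposition~\ref{proposition_realization}). The sphere has an addition with a single singular point, which adds the singularities of two mappings. Its position is chosen by averaging, as in the projection method of Hardt and Lin \cite{HardtLin}. Each addition multiplies the energy by a constant, and infinitely many additions are needed. We therefore carry out the estimates with an exponent $\bar q\in(q,k+1)$, which gains a power of the ratio between consecutive scales and absorbs that constant. This resembles the summation of lacunary series in the interpolation of quasi-normed groups \cite{PeetreSparr}. The limit belongs to $W^{q,1}\cap L^\infty$, and hence to every space $W^{s,p}$ with $sp=q$.

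\section{Nonlinear estimate of singularities}

This section contains the necessary conditions, which hold for every target.

\begin{proposition}\label{proposition_necessary}
Let $u\in W^{s,p}(\Omega,\cN)$ and let $\cB_u$ be the set of $(k+1)$-dimensional boxes $B$ such that $u\vert_{\partial B}$ is not homotopic to a constant. There is a $k$-form $\omega_u$ with values in $H_k(\cN;\Rset)$ such that $\int_{\partial B}\omega_u=u_*[\partial B]$ for almost every $B$ and
\[
\cG_q(\cB_u)+\int_\Omega\abs{\omega_u}^{q/k}\le CE_{s,p}(u).
\]
\end{proposition}

We shall use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq_GN}
\norm{f}_{W^{\sigma,q/\sigma}(\Omega)}^{q/\sigma}\le C\norm{f}_{L^\infty(\Omega)}^{q/\sigma-q/s}\norm{f}_{W^{s,q/s}(\Omega)}^{q/s},\qquad 0<\sigma<s\le q,
\end{equation}
which has no exceptional case because $q$ is not an integer \cite[Theorem 1]{BrezisMironescu2018}. It allows us to assume that $s<1$ in this section.

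Let us first make the definition of $T_u$ precise. We call \emph{plane} the intersection $L$ of $\Omega$ with a translate of a $k$-dimensional coordinate subspace. The Fubini property of Sobolev spaces \cite[\S2.5.13]{Triebel} gives
\begin{equation}\label{eq_slicing}
\int\norm{f}_{W^{s,p}(L)}^p\dif L\le C\norm{f}^p_{W^{s,p}(\Omega)},
\end{equation}
where the integral is over all planes. Since $sp>k$, it follows from Morrey's embedding that a convergent sequence in $W^{s,p}(\Omega)$ has a subsequence that converges uniformly on almost every plane. Fix a nonnegative $\varphi\in C_c^\infty(\Omega)$ with integral $1$ and set
\[
U_t(x)=U(x,t)\defeq\int_\Omega u\bigl((1-t)x+tz\bigr)\varphi(z)\dif z,\qquad(x,t)\in\Omega\times(0,1].
\]
The function $U$ is smooth, $\abs{DU(x,t)}\le C/t$, $U_1$ is constant, and $U_t\to u$ in $W^{s,p}(\Omega)$ as $t\to0$. The pointwise limit along a suitable sequence $t\to0$ is thus a Borel representative of $u$ that is continuous and $\cN$-valued on almost every plane. We always use such a representative; any two of them agree on almost every plane. The function $T_u$ is measurable, because it can be computed from the smooth approximations $U_t$. Furthermore,
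\begin{equation}\label{eq_stability}
\parbox{.82\textwidth}{if $u_j\to u$ in $W^{s,p}(\Omega,\cN)$, then along a subsequence, for almost every $B$, one has $T_{u_j}(B)=T_u(B)$ for all large $j$.}
\end{equation}

We also record that each face of $[x,y]_I$ is of the form $[x',y']_{I\setminus\{i\}}$, where $(x',y')$ is either $(x,y)$ or is obtained from it by exchanging $x_i$ and $y_i$. This change preserves the Lebesgue measure and $\abs{x-y}$. Hence, for every measurable set of boxes $\cB$,
\begin{equation}\label{eq_faces}
\cG_q(\{B\st\text{some face of $B$ belongs to $\cB$}\})\le C\cG_q(\cB).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{proposition_necessary}]
There is $\delta>0$, depending only on $\cN$, such that every box in $\cB_u$ has a face on which the oscillation of $u$ is at least $\delta$. Let $\cB$ be the set of $k$-dimensional boxes on which this oscillation is at least $\delta$. As in \cite{MironescuVanSchaftingen}, we apply Morrey's inequality with a smaller exponent $\sigma\in(k/p,s)$. If $[x,y]_I\in\cB$ lies in the plane $L$ and $r=\abs{x-y}$, then $D\defeq L\cap(x+[-r,r]^n)$ is a rectangle with edges comparable to $r$ that contains $[x,y]_I$, and so
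\[
\delta^p\le Cr^{\sigma p-k}\iint\limits_{D\times D}\frac{\abs{u(z)-u(z')}^p}{\abs{z-z'}^{k+\sigma p}}\dif z\dif z'.
\]
For given $z,z'\in L$ and $r$, the set of $x\in L$ such that $z,z'\in D$ has measure at most $(2r)^k$, and it is empty unless $r\ge c\abs{z-z'}$. Integrating in polar coordinates in $y$, we get
\[
\cG_q(\cB)\le C\int\iint\limits_{L\times L}\frac{\abs{u(z)-u(z')}^p}{\abs{z-z'}^{k+\sigma p}}\int_{c\abs{z-z'}}^{+\infty}\frac{\dif r}{r^{1+q-\sigma p}}\dif z\dif z'\dif L\le CE_{s,p}(u),
\]
by \eqref{eq_slicing}. In view of \eqref{eq_faces}, this bounds $\cG_q(\cB_u)$.

The construction of $\omega_u$ follows the extension method of \cite{BBM2005,BousquetMironescu} (see \cite{DetailleMironescuXiao} for general targets). By de Rham's theorem, it suffices to find, for a fixed closed $k$-form $\alpha$ on $\cN$, a real form $\omega$ satisfying the estimate whose fluxes are $\langle\alpha,u_*[\partial B]\rangle$. Let $\bar\alpha$ be a smooth compactly supported form on $\Rset^\nu$ which, on the $\delta'$-neighbourhood of $\cN$ for some $\delta'>0$, is the pullback of $\alpha$ by the nearest point projection. For $\varepsilon\in[0,1)$, set
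\[
\omega^\varepsilon\defeq-\int_\varepsilon^1\iota_{\partial_t}U^*(d\bar\alpha)\dif t,\qquad\omega\defeq\omega^0.
\]
The integrand is bounded by $Ct^{-k-1}$, and it vanishes at $(x,t)$ unless $t$ belongs to $Y_x\defeq\{t\st\abs{U(x,t)-u(x)}\ge\delta'\}$. By Jensen's inequality,
\begin{equation}\label{eq_bad}
\int_\Omega\int_{Y_x}\frac{\dif t}{t^{1+q}}\dif x\le C\int_\Omega\int_0^1\int_{\Omega\cap B(x,\sqrt n\,t)}\frac{\abs{u(y)-u(x)}^p}{t^{n+1+q}}\dif y\dif t\dif x\le CE_{s,p}(u).
\end{equation}
Every measurable $Y\subset(0,+\infty)$ satisfies $\abs{Y}^{q/k}\le\frac qk\int_Y\tau^{q/k-1}\dif\tau$. With the substitution $\tau=t^{-k}$, this gives
\[
\abs{\omega(x)}^{q/k}\le C\Bigl(\int_{Y_x}\frac{\dif t}{t^{1+k}}\Bigr)^{q/k}\le C\int_{Y_x}\frac{\dif t}{t^{1+q}}.
\]
Thus \eqref{eq_bad} yields the required estimate on $\omega$. It also yields
\begin{equation}\label{eq_tail}
\norm{\omega-\omega^\varepsilon}_{L^1(\Omega)}\le C\varepsilon^{q-k}E_{s,p}(u).
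\end{equation}
Since $U_1$ is constant, the homotopy formula gives $d\omega^\varepsilon=d(U_\varepsilon^*\bar\alpha)$ for $\varepsilon>0$, and so $\int_{\partial B}\omega^\varepsilon=\int_{\partial B}U_\varepsilon^*\bar\alpha$. Along a suitable sequence $\varepsilon\to0$, for almost every $B$, the left-hand side tends to $\int_{\partial B}\omega$ and $U_\varepsilon\to u$ uniformly on $\partial B$. The right-hand side is then eventually equal to $\langle\alpha,u_*[\partial B]\rangle$.
\end{proof}

\begin{remark}\label{remark_Jacobian}
If $\cN=\Sset^k$, then $Ju=d\omega_u$. Indeed, when $u\in W^{1,k}$ we have $U_\varepsilon^*\bar\alpha\to u^*\alpha$ in $L^1$, so that $d\omega_u=d(u^*\alpha)$. Moreover, $\omega^\varepsilon$ depends continuously on $u\in L^1$ for $\varepsilon>0$, so by \eqref{eq_tail} the map $u\mapsto\omega_u$ is continuous from $W^{s,p}(\Omega,\Sset^k)$ to $L^1$.
\end{remark}

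\section{Decomposition of charges into dipoles}

We fix an integer $\Lambda\ge2$, on which the constants in this section may depend, and we set $\ell_j\defeq\Lambda^{-j}$. The cubes of \emph{generation} $j$ are those of the regular subdivision of $\overline\Omega$ with edge length $\ell_j$. A \emph{wall} of generation $j$ is an $(n-k)$-dimensional face of such a cube that is not contained in $\partial\Omega$. Each wall $W$ is given an orientation, specified below, and has an intersection number $W\cdot F\in\{-1,0,1\}$ with almost every $k$-dimensional box $F$. The function $B\mapsto W\cdot\partial B$ is the charge of a \emph{dipole} with singular set $\partial W$.

\begin{proposition}\label{proposition_decomposition}
Assume that $\cN$ is $k$-simple and that $\ker\hur$ is finite. There are a finite set $\Gamma\subset\pi_k(\cN)$ and a constant $C$ with the following property. If $T$ is a charge with $\cG_q(T)<+\infty$ and $\omega\in L^{q/k}(\Omega)$ satisfies \eqref{eq_flux}, then there are sets $\cW_j$ of walls of generation $j$ and coefficients $\gamma_W\in\Gamma$ such that
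\begin{equation}\label{eq_series}
T(B)=\sum_{j\ge1}\sum_{W\in\cW_j}(W\cdot\partial B)\,\gamma_W\qquad\text{for almost every $B$}
\end{equation}
and
\[
\sum_{j\ge1}\ell_j^{n-q}\,\#\cW_j\le C\Bigl(\cG_q(T)+\int_\Omega\abs\omega^{q/k}\Bigr).
\]
\end{proposition}

The $k$-dimensional boxes that cross a given wall of generation $j$ form a set of measure at most $\ell_j^{n-k}\le\ell_j^{n-q}$. By the Borel--Cantelli lemma,
\begin{equation}\label{eq_BC}
\parbox{.82\textwidth}{if $\sum_j\ell_j^{n-q}\#\cW_j<+\infty$, then almost every $k$-dimensional box crosses only finitely many walls of $\bigcup_j\cW_j$.}
\end{equation}
In particular, the sum in \eqref{eq_series} has finitely many nonzero terms for almost every $B$.

We begin by showing that the fluxes of $\omega$ through small boxes are seldom large.

\begin{lemma}\label{lemma_flux}
For every $\varepsilon>0$ there is $C$ such that if $\omega$ is a $k$-form in $L^{q/k}(\Omega)$ and $\cB$ is the set of $k$-dimensional boxes $F$ with $\abs{\int_F\omega}\ge\varepsilon$, then $\cG_q(\cB)\le C\int_\Omega\abs\omega^{q/k}$.
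\end{lemma}

\begin{proof}
Let $f_r\defeq\abs\omega$ on the set where $\abs\omega>\varepsilon/(2r^k)$, and $f_r\defeq0$ elsewhere. The box $F=[x,x+h]_I$ has area at most $\abs h^k$, so $F\in\cB$ implies $\int_Ff_{\abs h}\ge\varepsilon/2$. The integral of $\int_Ff_{\abs h}$ with respect to $x$ is at most $\abs h^k\int_\Omega f_{\abs h}$. Since $q>k$, we obtain
\[
\cG_q(\cB)\le C\int_\Omega\int_0^{+\infty}\frac{f_r(z)}{r^{1+q-k}}\dif r\dif z=C'\int_\Omega\abs\omega^{q/k}.\qedhere
\]
\end{proof}

Next we set up the discretization. The polyhedral chains generated by boxes, with degenerate boxes equal to $0$, form the tensor product of $n$ one-dimensional chain complexes. Any map $\xi:\Omega\to\Omega$ that acts on each coordinate separately, continuous or not, defines a chain map by $\xi[x,y]_I\defeq[\xi x,\xi y]_I$.

Divide $(0,1)$ into half-open intervals of length $\ell_j$, and let $\kappa_j:\Omega\to\Omega$ replace each coordinate by the midpoint of its interval. Let $K_j$ be the cubical complex with vertex set $\kappa_j(\Omega)$, with a fixed orientation on each cell. Each $k$-cell $\sigma$ of $K_j$ crosses exactly one wall $W_\sigma$ of generation $j$. This correspondence is a bijection, and we orient $W_\sigma$ so that $W_\sigma\cdot\sigma=1$. Then
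\begin{equation}\label{eq_duality}
\kappa_jF=\sum_\sigma(W_\sigma\cdot F)\,\sigma\qquad\text{for almost every $k$-dimensional box $F$}.
\end{equation}
A \emph{cochain of generation $j$} is an additive function $c$ on the chains of a given dimension such that $c=c\circ\kappa_j$. It is determined by its values on the cells of $K_j$, which are arbitrary. Since $\kappa_{j-1}=\kappa_{j-1}\circ\kappa_j$, a cochain of generation $j-1$ is also of generation $j$.

For every $j\ge0$, every coordinate direction and every interval of generation $j$, choose a point uniformly at random in that interval, all choices being independent. Let $\xi_j:\Omega\to\Omega$ replace each coordinate by the point chosen in its interval of generation $j$. The map $\xi_0$ is constant. For $j\ge1$, define the prism operator in each coordinate by $P_j\{t\}\defeq[\xi_{j-1}t,\xi_jt]$ and $P_j[t,t']\defeq0$, and on boxes by
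\begin{multline*}
P_j(X_1\times\dotsb\times X_n)\defeq\sum_{i=1}^n(-1)^{\dim(X_1\times\dotsb\times X_{i-1})}\\
\xi_jX_1\times\dotsb\times\xi_jX_{i-1}\times P_jX_i\times\xi_{j-1}X_{i+1}\times\dotsb\times\xi_{j-1}X_n.
\end{multline*}
We have $\xi_j=\xi_j\circ\kappa_j$, $P_j=P_j\circ\kappa_j$ and
\begin{equation}\label{eq_prism}
\partial P_j+P_j\partial=\xi_j-\xi_{j-1}.
\end{equation}
This identity is immediate for $n=1$, and the general case follows by telescoping.

\begin{lemma}\label{lemma_sampling}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\cB$ be a measurable set of boxes. For $j\ge1$, let $N_j(\cB)$ be the number of cells $\sigma$ of $K_j$, of any dimension, such that $\xi_j\sigma$ or one of the $n$ boxes forming $P_j\sigma$ is nondegenerate and belongs to $\cB$. Then
\[
\mathbb E\sum_{j\ge1}\ell_j^{n-q}N_j(\cB)\le C\cG_q(\cB).
\]
\item[(b)] Let $f$ be a measurable function from the boxes to a countable set. There is a sequence $j_m\to\infty$ such that, almost surely, for almost every $B$, one has $f(\xi_{j_m}B)=f(B)$ for all large $m$.
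\end{enumerate}
\end{lemma}

\begin{proof}
Each of the boxes associated with $\sigma$ in (a) either is always degenerate or has the law of $[x,y]_I$, where the $2n$ coordinates of $x$ and $y$ are independent and uniform on intervals of length $\ell_j$ or $\ell_{j-1}$, and where $x$ and $y$ stay within a distance $C\ell_j$ of $\sigma$. (The coordinates $y_i$ with $i\notin I$ play no role and can be chosen in this way.) The density of $(x,y)$ is at most $\ell_j^{-2n}$. Summing over $\sigma$, we get
\[
\mathbb EN_j(\cB)\le\frac C{\ell_j^{2n}}\sum_I\iint\limits_{\abs{x-y}\le C\ell_j}\mathbf 1_\cB([x,y]_I)\dif x\dif y.
\]
The sum of $\ell_j^{-n-q}$ over the $j$ with $\abs{x-y}\le C\ell_j$ is at most $C'\abs{x-y}^{-n-q}$, which proves (a).

If $x_i\ne y_i$ for all $i$ and $j$ is large, then $(\xi_jx,\xi_jy)$ is uniformly distributed on the cube of generation $j$ of $\Omega\times\Omega$ that contains $(x,y)$. By Lebesgue's density theorem for the level sets of $f$, the probability that $f(\xi_jB)\ne f(B)$ tends to $0$ for almost every $B$. Its integral over all boxes therefore tends to $0$ and is summable along a subsequence. The Borel--Cantelli lemma gives (b).
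\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_decomposition}]
The image of $\hur$ lies in the lattice of integral classes, so it has a basis that is linearly independent over $\Rset$. Lifting this basis, we write $\pi_k(\cN)$ as the direct sum of the finite group $\ker\hur$ and of finitely many copies of $\Zset$. Each integer component of $T$ is the flux of a real form bounded by $C\abs\omega$. It suffices to decompose each component, which we denote again by $T$, and to add the coefficients.

By \eqref{eq_duality}, we need $k$-cochains $c_j$ of generation $j$, whose values on cells lie in a fixed finite set, such that $T=\sum_jc_j\circ\partial$ almost everywhere and such that the sets $\cW_j\defeq\{W_\sigma\st c_j(\sigma)\ne0\}$ satisfy the estimate. Any finite family of our random points has an absolutely continuous law. Hence, almost surely, $T$ is a cocycle on the grids that they generate, $\omega$ is integrable on the $k$-dimensional boxes of these grids, and \eqref{eq_flux} holds on these grids.

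\emph{The finite component.} Let $\cB\defeq\{T\ne0\}$. We fix an outcome with the above properties such that $\sum_j\ell_j^{n-q}N_j(\cB)\le C\cG_q(T)$ and Lemma~\ref{lemma_sampling}(b) holds for $f=T$. Set $c_j\defeq T\circ P_j$. Then $\#\cW_j\le N_j(\cB)$. Since $T$ vanishes on boundaries and $\xi_0B=0$, \eqref{eq_prism} gives
\[
\sum_{i=1}^jc_i(\partial B)=T(\xi_jB).
\]
We conclude by \eqref{eq_BC} and Lemma~\ref{lemma_sampling}(b).

\emph{An integer component.} Now $T=w\circ\partial$, where $w(F)\defeq\int_F\omega$ and $\omega$ is real. Let $\cB$ be the set in Lemma~\ref{lemma_flux} with $\varepsilon\defeq1/(n(2k+2))$. We fix an outcome as before, with
\[
\sum_{j\ge1}\ell_j^{n-q}N_j(\cB)\le C\int_\Omega\abs\omega^{q/k}.
\]
For $t\in\Rset$, let $\langle t\rangle\in(-\frac12,\frac12]$ be congruent to $t$ modulo $\Zset$, so that $\abs{\langle t\rangle}\le\abs t$. Define a $k$-cochain $r_j$ and a $(k-1)$-cochain $e_j$ of generation $j$ by their values on the cells of $K_j$,
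\[
r_j(\sigma)\defeq\langle w(\xi_j\sigma)\rangle,\qquad e_j(\tau)\defeq\langle w(P_j\tau)\rangle,
\]
with $r_0=0$, and set
\[
c_j\defeq r_j-r_{j-1}-e_j\circ\partial.
\]
This cochain is integer-valued, because by \eqref{eq_prism}
\[
c_j\equiv w\circ(\xi_j-\xi_{j-1}-P_j\partial)=w\circ\partial P_j=T\circ P_j\equiv0\pmod{\Zset}.
\]
If $\sigma$ is a $k$-cell of $K_j$, then $\kappa_{j-1}\sigma$ is either $0$ or, up to a sign, a cell of $K_{j-1}$. Thus $c_j(\sigma)$ is a sum of $2k+2$ terms of absolute value at most $\frac12$, and $\abs{c_j(\sigma)}\le k+1$. If $c_j(\sigma)\ne0$, one of these terms has absolute value at least $1/(2k+2)$. Then $\cB$ contains $\xi_j\sigma$, or $\xi_{j-1}\kappa_{j-1}\sigma$, or one of the boxes forming $P_j\tau$ for a face $\tau$ of $\sigma$. Therefore
\[
\#\cW_j\le C\bigl(N_j(\cB)+N_{j-1}(\cB)\bigr),
\]
with $N_0(\cB)\defeq0$, and the estimate follows.

Finally, $\sum_{i=1}^jc_i(\partial B)=r_j(\partial B)$. The cochains $r_j$ and $w\circ\xi_j$ differ on at most $N_j(\cB)$ cells. By \eqref{eq_BC} and \eqref{eq_duality}, for almost every $B$ and all large $j$,
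\[
r_j(\partial B)=w(\xi_j\partial B)=T(\xi_jB),
\]
and we conclude again by Lemma~\ref{lemma_sampling}(b).
\end{proof}

\section{Construction of mappings with prescribed singularities}

We now realize series of dipoles by mappings. No assumption on $\hur$ is needed for this. We fix a point $b\in\cN$.

\begin{proposition}\label{proposition_realization}
There is $\Lambda$, depending only on $n$ and $q$, with the following property. Let $\cN$ be $k$-simple, let $\Gamma\subset\pi_k(\cN)$ be finite and let $T$ be given by \eqref{eq_series}, with $\gamma_W\in\Gamma$ and
\[
M\defeq\sum_{j\ge1}\ell_j^{n-q}\,\#\cW_j<+\infty.
\]
Then there is $u:\Rset^n\to\cN$ such that $T_u=T$ in $\Omega$ and $\norm{u-b}_{W^{q,1}(\Rset^n)}\le CM$, where $C$ depends only on $n$, $q$, $\cN$ and $\Gamma$.
\end{proposition}

We work with an auxiliary energy of exponent
\[
\bar q\defeq\frac{q+k+1}2,\qquad\text{so that}\quad q<\bar q<k+1\le2k.
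\]
Let $u$ be a measurable mapping on $\Rset^n$ and let $\ell\in(0,1]$. We say that $\lambda>0$ is \emph{admissible} at $x$ if, on the open ball $B(x,\min(\ell,1/\lambda))$, the mapping $u$ has a $C^{k+1}$ representative with $\abs{D^iu}\le\lambda^i$ for $1\le i\le k+1$. Any larger number is then admissible as well. We set
\[
g_\ell u(x)\defeq\inf\{\lambda\st\text{$\lambda$ is admissible at $x$}\}\in[0,+\infty],\qquad\cE_\ell(u)\defeq\int_{\Rset^n}(g_\ell u)^{\bar q}.
\]
The function $g_\ell u$ is Borel, because each $\lambda$ is admissible on a closed set. Its value at $x$ depends only on $u\vert_{B(x,\ell)}$, and it vanishes if $u$ is constant on this ball. The energy $\cE_\ell(u)$ is nondecreasing in $\ell$.

\begin{lemma}\label{lemma_difference}
For all measurable $u,v:\Rset^n\to\cN$ and $\ell\in(0,1]$,
\[
\norm{u-v}_{W^{q,1}(\Rset^n)}\le C\Bigl(\ell^{-q}\abs{\{u\ne v\}}+\ell^{\bar q-q}\bigl(\cE_\ell(u)+\cE_\ell(v)\bigr)\Bigr).
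\]
\end{lemma}

\begin{proof}
Since $k<q<k+1$, the norm of $W^{q,1}(\Rset^n)=B^q_{1,1}(\Rset^n)$ is equivalent to
\[
\norm f_{L^1}+\int_{\Rset^n}\frac{\norm{\Delta_h^{k+1}f}_{L^1}}{\abs h^{n+q}}\dif h,
\]
where $\Delta_h^{k+1}$ is the difference operator of order $k+1$ \cite[\S2.5.12]{Triebel}. Let $(k+1)\abs h<\ell$ and let $\lambda$ be admissible for $u$ at $x$. If $(k+1)\abs h\lambda<1$, then $\abs{\Delta_h^{k+1}u(x)}\le(\abs h\lambda)^{k+1}\le(\abs h\lambda)^{\bar q}$. Otherwise $\abs{\Delta_h^{k+1}u(x)}\le C(\abs h\lambda)^{\bar q}$, because $u$ is bounded. The same holds for $v$, and thus
\[
\norm{\Delta_h^{k+1}(u-v)}_{L^1}\le C\abs h^{\bar q}\bigl(\cE_\ell(u)+\cE_\ell(v)\bigr).
\]
For the remaining $h$, and for $\norm{u-v}_{L^1}$, we use the bound $C\abs{\{u\ne v\}}$. The lemma follows by integration in $h$.
\end{proof}

In particular, by \eqref{eq_GN}, if $u$ is constant outside a bounded set and $\cE_\ell(u)<+\infty$, then $u\in W^{1,q}(\Omega,\cN)$ and $T_u$ is defined.

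From now on we identify $\Sset^k$ with $\Rset^k\cup\{\infty\}$ by stereographic projection and $\pi_k(\Sset^k)$ with $\Zset$. Derivatives refer to the round sphere, while $\abs y$ and $y-a$ refer to $\Rset^k$. The translations $y\mapsto y-a$ with $\abs a\le1$ are diffeomorphisms of $\Sset^k$ that fix $\infty$ and have uniformly bounded derivatives of each order.

The next lemma provides the addition of singularities. (For the addition of dipoles to a mapping in the case $sp=k$, see \cite{AlbertiBaldoOrlandi,BousquetMironescu}.)

\begin{lemma}\label{lemma_sum}
Let $\cN$ be $k$-simple, let $m\ge2$ and let $\gamma_1,\dotsc,\gamma_m\in\pi_k(\cN)$. There is a random Borel map $\Phi_a:(\Sset^k)^m\to\cN$ with $\Phi_a(\infty,\dotsc,\infty)=b$ and with the following property. If $v_1,\dotsc,v_m:\Rset^n\to\Sset^k$ equal $\infty$ outside a bounded set and $\cE_\ell(v_i)<+\infty$, then $w_a\defeq\Phi_a(v_1,\dotsc,v_m)$ satisfies
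\[
\mathbb E\,\cE_\ell(w_a)\le C\sum_{i=1}^m\cE_\ell(v_i)\qquad\text{and, almost surely,}\qquad T_{w_a}=\sum_{i=1}^mT_{v_i}\gamma_i,
\]
where $C$ does not depend on $\ell$ or on the $v_i$. If $\cN=\Sset^k$, $b=\infty$, $m=2$ and $\gamma_1=\gamma_2=1$, one can also require that $\Phi_a(y,\infty)=y$ for every $y\in\Sset^k$.
\end{lemma}

\begin{proof}
Represent $\gamma_i$ by a smooth map $f_i:\Sset^k\to\cN$ such that $f_i(y)=b$ for $\abs y\ge\frac12$. Choose a smooth function $\psi$ on $\Sset^k\setminus\{0\}$ such that $\psi(y)=\abs y^{-2}$ for $\abs y\le1$, $0\le\psi(y)\le1$ for $\abs y\ge1$, and $\psi(y)=0$ for $\abs y\ge2$. For $y\in(\Sset^k)^m$, set
\[
\mu_i(y)\defeq\Bigl(1+\sum_{l\ne i}\psi(y_l)\Bigr)^{-1/2},
\]
with $\mu_i(y)=0$ if $y_l=0$ for some $l\ne i$. Since $\mu_i\le\min(1,\abs{y_l})$ for $l\ne i$, the open sets $O_i\defeq\{\abs{y_i}<\mu_i\}$ are pairwise disjoint. We define
\[
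\Phi(y)\defeq
\begin{cases}
f_i\bigl(y_i/\mu_i(y)\bigr)&\text{if $y\in O_i$},\\
b&\text{if $y\notin O_1\cup\dotsb\cup O_m$}.
\end{cases}
\]
Let $\delta(y)$ be the second smallest of the numbers $\min(1,\abs{y_i})$, counted with multiplicity. The function $\delta$ is Lipschitz, and $m^{-1/2}\delta\le\mu_i\le\delta$ on $O_i$. In $\{\delta>0\}$, the set $\{\abs{y_i}\le\mu_i/2\}$ is relatively closed and contained in $O_i$. Hence $\Phi$ is smooth on $\{\delta>0\}$, and differentiation gives
\begin{equation}\label{eq_Phi}
\abs{D^r\Phi}\le C\delta^{-r},\qquad1\le r\le k+1.
\end{equation}

We claim that every continuous $\phi=(\phi_1,\dotsc,\phi_m):\Sset^k\to\{\delta>0\}$ satisfies
\begin{equation}\label{eq_class}
[\Phi\circ\phi]=\sum_{i=1}^m(\deg\phi_i)\,\gamma_i.
\end{equation}
Indeed, consider the bouquet of $m$ closed unit balls of $\Rset^k$ with their boundaries collapsed to one point. On $\{\delta>0\}$, the map $\Phi$ is the composition of $f_1\vee\dotsb\vee f_m$ with the continuous map $\Psi$ that sends $y\in O_i$ to the point $y_i/\mu_i(y)$ of the $i$-th ball and all other points to the base point. The $i$-th component of $\Psi\circ\phi$ has the same zeros as $\phi_i$ and is a positive multiple of $\phi_i$ near them, so its degree is $\deg\phi_i$. These degrees determine the class of $\Psi\circ\phi$ in the group $\pi_k$ of the bouquet if $k\ge2$, and in its abelianization if $k=1$. As $\cN$ is $k$-simple, \eqref{eq_class} follows.

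Let $a_1,\dotsc,a_m$ be independent and uniform in the unit ball of $\Rset^k$, and put $\Phi_a(y)\defeq\Phi(y-a)$. For every $y$ and $t\in(0,1]$, the probability that $\delta(y-a)<t$ is at most $Ct^{2k}$. Since $\bar q<2k$,
\begin{equation}\label{eq_average}
\sup_y\mathbb E\,\delta(y-a)^{-\bar q}<+\infty.
\end{equation}
Write $v=(v_1,\dotsc,v_m)$. Suppose that $\lambda$ is admissible for all the $v_i$ at $x$ and that $\delta_0\defeq\delta(v(x)-a)>0$. Then $\delta(v-a)\ge\delta_0/2$ on $B(x,\min(\ell,c\delta_0/\lambda))$. By \eqref{eq_Phi} and the chain rule, $\abs{D^rw_a}\le(C\lambda/\delta_0)^r$ on this ball for $1\le r\le k+1$. Thus
\begin{equation}\label{eq_pointwise}
g_\ell w_a(x)\le\frac{C\max_ig_\ell v_i(x)}{\delta(v(x)-a)},
\end{equation}
and the energy estimate follows from \eqref{eq_average} and Fubini's theorem.

For almost every $B$, the mapping $v$ is continuous on $\partial B$ and of class $W^{1,q}$ on each face. Since $q>k$, Morrey's and H\"older's inequalities show that $v(\partial B)$ has finite $k$-dimensional Hausdorff measure. For $i\ne l$, the set $(v_i,v_l)(\partial B)$ is therefore negligible in $\Sset^k\times\Sset^k$. So almost surely $\delta(v-a)>0$ on $\partial B$, and \eqref{eq_class} applies to $v-a$. The formula for $T_{w_a}$ follows from Fubini's theorem.

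In the last case of the statement, we have $\Phi(y_1,y_2)=f_1(y_1)$ for $\abs{y_2}\ge2$. Using a smooth homotopy from $f_1$ to the identity, we modify $\Phi$ on $\{\abs{y_2}\ge3\}$ so that $\Phi(y_1,y_2)=y_1$ for $\abs{y_2}\ge4$. The new map is homotopic to the old one on $\{\delta>0\}$, so \eqref{eq_Phi} and \eqref{eq_class} remain valid. The same proof then applies to $\Phi_a(y)\defeq a_1+\Phi(y-a)$.
\end{proof}

Given $\ell$ and two mappings $v$ and $v'$ as in Lemma~\ref{lemma_sum}, we can thus choose $a$ so as to obtain a mapping $v\oplus v':\Rset^n\to\Sset^k$ such that
\begin{equation}\label{eq_oplus}
\begin{gathered}
T_{v\oplus v'}=T_v+T_{v'},\qquad v\oplus v'=v\ \text{ on }\{v'=\infty\},\\
\cE_\ell(v\oplus v')\le C_*\bigl(\cE_\ell(v)+\cE_\ell(v')\bigr).
\end{gathered}
\end{equation}
The constant $C_*$ depends only on $n$ and $q$.

The walls of a single generation are handled by the dipole construction of \cite{BrezisCoronLieb,AlbertiBaldoOrlandi}.

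\begin{lemma}\label{lemma_dipole}
For every set $\cW$ of walls of generation $j$, there is $v:\Rset^n\to\Sset^k$, equal to $\infty$ outside a bounded set of measure at most $C\ell_j^n\#\cW$, such that
\[
T_v(B)=\sum_{W\in\cW}W\cdot\partial B\quad\text{for almost every $B$},\qquad\cE_{\ell_j}(v)\le C\ell_j^{n-\bar q}\,\#\cW.
\]
\end{lemma}

\begin{proof}
We can split $\cW$ into a bounded number of subsets in which the walls are at mutual distance at least $5\ell_j$. By \eqref{eq_oplus}, it suffices to treat one such subset.

For a wall $W$, take coordinates $x=(x',x'')\in\Rset^{n-k}\times\Rset^k$ in which $W=[0,\ell_j]^{n-k}\times\{0\}$. For $x'\in(0,\ell_j)^{n-k}$, set
\begin{equation}\label{eq_rho}
\rho(x')\defeq\Bigl(\sum_{i=1}^{n-k}\frac1{x_i^2}+\frac1{(\ell_j-x_i)^2}\Bigr)^{-1/2}.
\end{equation}
Then $c\dist(x',\partial W)\le\rho(x')\le\dist(x',\partial W)$ and $\abs{D^r\rho}\le C\rho^{1-r}$ for $r\le k+1$. Fix a smooth map $f:\Sset^k\to\Sset^k$ that equals $\infty$ for $\abs y\ge\frac12$, is the identity near $0$, and has no other zero. We define
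\[
v(x)\defeq f\bigl(x''/\rho(x')\bigr)\qquad\text{if $x'\in(0,\ell_j)^{n-k}$ and $\abs{x''}<\rho(x')$},
\]
for each wall, and $v\defeq\infty$ elsewhere.

Near $W$, the mapping $v$ is smooth outside $\partial W$ and $\abs{D^rv}\le C\dist(\cdot,\partial W)^{-r}$. Hence $g_{\ell_j}v\le C/\dist(\cdot,\partial W)$ on the $2\ell_j$-neighbourhood of $W$, and $g_{\ell_j}v=0$ outside these neighbourhoods. Since $\partial W$ has codimension $k+1>\bar q$, the energy estimate follows. The zero set of $v$ is the union of the relative interiors of the walls, and $v$ is a submersion there. For almost every $B$, the boundary $\partial B$ avoids each $\partial W$ and meets the walls transversally. If each $x''$ is suitably oriented, counting the zeros of $v\vert_{\partial B}$ gives the formula for $T_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_realization}]
We choose $\Lambda$ such that
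\begin{equation}\label{eq_Lambda}
C_*\Lambda^{q-\bar q}\le\tfrac12.
\end{equation}
List the elements of $\Gamma$ as $\gamma_1,\dotsc,\gamma_m$, with a repetition if needed to have $m\ge2$, and partition $\cW_j$ into sets $\cW_j^i$ on which $\gamma_W=\gamma_i$. Let $v_j^i$ be given by Lemma~\ref{lemma_dipole} for $\cW_j^i$. Using \eqref{eq_oplus} with $\ell=\ell_j$, we define
\[
u_0^i\defeq\infty,\qquad u_j^i\defeq u_{j-1}^i\oplus v_j^i.
\]
Since $\cE_{\ell_j}\le\cE_{\ell_{j-1}}$, it follows from \eqref{eq_Lambda} that the numbers $\varepsilon_j^i\defeq\ell_j^{\bar q-q}\cE_{\ell_j}(u_j^i)$ satisfy
\begin{equation}\label{eq_recursion}
\varepsilon_0^i=0,\qquad\varepsilon_j^i\le\tfrac12\varepsilon_{j-1}^i+C\ell_j^{n-q}\,\#\cW_j.
\end{equation}
Therefore $\sum_j\varepsilon^i_j\le CM$.

We now apply Lemma~\ref{lemma_sum} with the target $\cN$. After summing the expectations over $j$, we find a single parameter $a$ such that the mappings $u_j\defeq\Phi_a(u_j^1,\dotsc,u_j^m)$ satisfy
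\[
\sum_{j\ge0}\ell_j^{\bar q-q}\cE_{\ell_j}(u_j)\le CM,\qquad
T_{u_j}(B)=\sum_{l=1}^j\sum_{W\in\cW_l}(W\cdot\partial B)\,\gamma_W
\]
for every $j$ and almost every $B$. We have $u_0=b$, and $u_j=u_{j-1}$ wherever $v_j^1=\dotsb=v_j^m=\infty$. Thus $\abs{\{u_j\ne u_{j-1}\}}\le C\ell_j^n\#\cW_j$. Lemma~\ref{lemma_difference} with $\ell=\ell_j$ gives
\begin{equation}\label{eq_convergence}
\sum_{j\ge1}\norm{u_j-u_{j-1}}_{W^{q,1}(\Rset^n)}\le CM.
\end{equation}
Hence $u_j-b$ converges in $W^{q,1}(\Rset^n)$ to a limit $u-b$. The mapping $u$ takes its values in $\cN$ and satisfies the estimate, and $T_u=T$ by \eqref{eq_stability} and \eqref{eq_BC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
The necessity and the lower bound on the energy are contained in Proposition~\ref{proposition_necessary}. Conversely, we apply Proposition~\ref{proposition_decomposition} with the number $\Lambda$ of Proposition~\ref{proposition_realization}. We obtain $u$ with $T_u=T$, and by \eqref{eq_GN}, whenever $sp=q$,
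\[
E_{s,p}(u)\le C\norm{u-b}^p_{W^{s,p}(\Omega)}\le C\norm{u-b}_{W^{q,1}(\Omega)}\le C\Bigl(\cG_q(T)+\int_\Omega\abs\omega^{q/k}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_Jacobian}]
Let $S$ be an $(n-k)$-dimensional integer rectifiable current of finite mass and let $F$ be a $k$-dimensional box. By the area formula for the projection along $F$, the intersection number $S\cdot(F-z)$ is a locally integrable integer-valued function of $z$. With consistent sign conventions, $\int_FS*\eta=\int\eta(z)\,S\cdot(F-z)\dif z$ for every smooth $\eta$ supported near $0$. If $\omega$ is an integrable $k$-form, Stokes' formula gives
\[
\int_B(d\omega-dS)*\eta=\int\eta(z)\Bigl(\int_{\partial(B-z)}\omega-S\cdot\partial(B-z)\Bigr)\dif z.
\]
Consequently,
\begin{equation}\label{eq_currents}
d\omega=dS\text{ in }\Omega\quad\Longleftrightarrow\quad\int_{\partial B}\omega=S\cdot\partial B\ \text{ for almost every $B$}.
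\end{equation}

Let $u\in W^{s,p}(\Omega,\Sset^k)$. By Remark~\ref{remark_Jacobian}, $Ju=d\omega_u$, and $\omega_u$ is estimated by Proposition~\ref{proposition_necessary}. We apply Proposition~\ref{proposition_decomposition} to $T_u$ and set $S\defeq\sum_j\sum_{W\in\cW_j}\gamma_WW$. This series converges in mass, since $\sum_j\ell_j^{n-k}\#\cW_j<+\infty$. So $S$ is integer rectifiable, and $Ju=dS$ by \eqref{eq_series} and \eqref{eq_currents}.

Conversely, let $\Theta=dS=d\omega$. By \eqref{eq_currents}, $T(B)\defeq\int_{\partial B}\omega$ is an integer for almost every $B$, and so $T$ is a charge. If $T(B)\ne0$, the flux of $\omega$ through some face of $B$ has absolute value at least $1/(2k+2)$. Hence $\cG_q(T)\le C\int_\Omega\abs\omega^{q/k}$ by Lemma~\ref{lemma_flux} and \eqref{eq_faces}. Theorem~\ref{theorem_main} provides $u$ with $T_u=T$ and $E_{s,p}(u)\le C\int_\Omega\abs\omega^{q/k}$. The forms $\omega_u$ and $\omega$ have the same fluxes, so $Ju=d\omega_u=dS=\Theta$ by \eqref{eq_currents}.
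\end{proof}

We end this section by showing that the assumption on $\hur$ is needed.

\begin{proposition}\label{proposition_sharp}
If $\cN$ is $k$-simple and $\ker\hur$ is infinite, there is a charge $T$ with $\cG_q(T)<+\infty$ and $\hur\circ T=0$ such that $T\ne T_u$ for every $u\in W^{s,p}(\Omega,\cN)$.
\end{proposition}

\begin{proof}
By \eqref{eq_GN} we may assume that $s<1$. Choose pairwise disjoint closed walls $W_m\subset\Omega$ of distinct generations that converge to a vertex of $\Omega$. For any $\gamma_m\in\ker\hur$, the formula $T(B)\defeq\sum_m(W_m\cdot\partial B)\gamma_m$ defines a charge by \eqref{eq_BC}, and $\hur\circ T=0$. Propositions~\ref{proposition_realization} and~\ref{proposition_necessary}, with target $\Sset^k$, show that a wall $W$ of generation $j$ satisfies $\cG_q(\{B\st W\cdot\partial B\ne0\})\le C\ell_j^{n-q}$. Hence $\cG_q(T)<+\infty$.

Let $\cB_m$ be the set of boxes with $W_m\cdot\partial B=1$ that meet no other $W_l$. It has positive measure, and $T=\gamma_m$ on it. By \eqref{eq_slicing} and the inequalities of Chebyshev and Morrey, there is $C_m$, independent of the $\gamma_l$, with the following property: if $\norm u_{W^{s,p}(\Omega)}\le m$, then for a set of boxes of positive measure in $\cB_m$, the $C^{0,s-k/p}$ norm of $u$ on each face is at most $C_m$. By the Arzel\`a--Ascoli theorem, restrictions satisfying this bound represent only finitely many homotopy classes. We choose $\gamma_m\in\ker\hur$ outside this finite set. Then $T_u=T$ would imply $\norm u_{W^{s,p}(\Omega)}>m$ for every $m$.
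\end{proof}

\section{Liftings over finite coverings}

In this section $k=1$ and the deck group $G$ is finite, so that $\widetilde\cN$ is a compact connected manifold, which we embed in some $\Rset^{\tilde\nu}$. We follow the same scheme, with gauge transformations in place of coboundaries. By convention, $A(x,x)=1$. A connection is of \emph{generation} $j$ if $A(x,y)=A(\kappa_jx,\kappa_jy)$ and it is multiplicative along the lines of $K_j$. It is then determined by its values on the edges of $K_j$.

The addition $\oplus$ is replaced by the following operation.

\begin{lemma}\label{lemma_regluing}
There is a constant $C_{**}$, independent of $\Lambda$ and $j$, with the following property. Let $A$ and $A'$ be connections of generation $j$ that differ on $N$ edges of $K_j$. Let $\tilde u:\Rset^n\to\widetilde\cN$ be a measurable lifting of a mapping $u$ that equals $b$ outside $\Omega$, with $\cE_{\ell_j}(u)<+\infty$ and $A_{\tilde u}=A$. Then $\tilde u$ can be modified on a subset of $\Omega$ of measure at most $\ell_j^nN$ into a lifting $\tilde w$ of a mapping $w$ such that $A_{\tilde w}=A'$ and
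\[
\cE_{\ell_j}(w)\le C_{**}\bigl(\cE_{\ell_j}(u)+\ell_j^{n-\bar q}N\bigr).
\]
\end{lemma}

\begin{proof}
We use the singular retraction of Hardt and Lin \cite{HardtLin}, in the smooth form of \cite[\S2]{BPVS2013}. Given a cube $Q_0\subset\Rset^{\tilde\nu}$ containing the connected manifold $\widetilde\cN$ in its interior, there are a closed set $X\subset Q_0\setminus\widetilde\cN$, contained in finitely many affine subspaces of codimension $2$, and a smooth retraction $R:Q_0\setminus X\to\widetilde\cN$ such that $\abs{D^rR}\le C\dist(\cdot,X)^{-r}$ for $r=1,2$. Let $a$ be uniform in a small ball centred at $0\in\Rset^{\tilde\nu}$. Then $R(\cdot-a)$ restricts to a diffeomorphism of $\widetilde\cN$, and
\[
R_a\defeq\bigl(R(\cdot-a)\vert_{\widetilde\cN}\bigr)^{-1}\circ R(\cdot-a)
\]
is a retraction satisfying the same bounds with $X+a$ in place of $X$.

Let $\sigma$ be one of the $N$ edges, let $W=W_\sigma$, and let $Q$ be the cube of generation $j$ that contains the final point of $\sigma$. Take coordinates $(x',x'')$ as in \eqref{eq_rho}, with $x''>0$ in $Q$, and set
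\[
V_\sigma\defeq\{0<x''<\rho(x')\}\subset Q,\qquad\beta_\sigma\defeq A'(\sigma)^{-1}A(\sigma)\in G.
\]
For points of $V_\sigma$, the unique nearest face of $Q$ is $W$, so the sets $V_\sigma$ are pairwise disjoint. Let $\chi:\Rset\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,+\infty)$. On $V_\sigma$ we define
\[
\theta\defeq\chi\bigl(x''/\rho(x')\bigr),\qquad z\defeq(1-\theta)\tilde u+\theta\,\beta_\sigma\tilde u,\qquad\tilde w\defeq R_a(z),
\]
and we put $\tilde w\defeq\tilde u$ elsewhere. Let $w$ be the projection of $\tilde w$ to $\cN$. Then $w=u$ outside the sets $V'_\sigma\defeq\{\rho/4\le x''\le\rho/2\}$.

Since $A_{\tilde u}$ is of generation $j$, the lifting $\tilde u$ has a continuous representative on almost every segment in $Q$ parallel to an axis. So on any ball in $Q$ on which $u$ is of class $C^2$, the mapping $\tilde u$ agrees almost everywhere with a $C^2$ lifting of $u$. Let $Z$ be the $(n-2)$-skeleton of the grid $\ell_j\Zset^n$. For a small $c=c(n)$, a ball $B(x,c\dist(x,Z))$ that meets $V'_\sigma$ is contained in $V_\sigma$, and $\abs{D^r\theta}\le C\dist(x,Z)^{-r}$ on it. In that case, the proof of \eqref{eq_pointwise} gives
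\[
g_{\ell_j}w(x)\le C\,\frac{g_{\ell_j}u(x)+\dist(x,Z)^{-1}}{\min(1,\dist(z(x)-a,X))}.
\]
If this ball meets none of the $V'_\sigma$, the same bound holds without the denominator. Finally, $g_{\ell_j}w=g_{\ell_j}u$ outside the $\ell_j$-neighbourhoods of the $V_\sigma$. Both $X$ and $Z$ have codimension at least $2>\bar q$, so integration in $a$ and $x$ gives the energy estimate on average over $a$.

On almost every segment in $V_\sigma$ parallel to an axis, $z$ is locally absolutely continuous, and therefore avoids $X+a$ for almost every $a$. We fix $a$ such that the energy estimate holds and $\tilde w$ has a continuous representative on almost every such segment inside each cube of generation $j$. It remains to compute $A_{\tilde w}$ across the walls. Near an interior point of $W_\sigma$, we have $\tilde w=\beta_\sigma\tilde u$ on the side of $Q$ and $\tilde w=\tilde u$ on the other side. Thus $A_{\tilde w}(\sigma)=A(\sigma)\beta_\sigma^{-1}=A'(\sigma)$. Near the interior points of the other walls, $\tilde w=\tilde u$. Hence $A_{\tilde w}=A'$.
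\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_lifting}]
The holonomy of $A_{\tilde u}$ around $B$ is trivial if and only if $u\vert_{\partial B}$ is homotopic to a constant. The necessity and the lower bound thus follow from Proposition~\ref{proposition_necessary}.

Assume that $\cG_q(\cB_A)<+\infty$, and choose $\Lambda$ such that $C_{**}\Lambda^{q-\bar q}\le\frac12$. By Lemma~\ref{lemma_sampling}, we can fix the maps $\xi_j$ so that $A$ is multiplicative along the lines of the grids that they generate,
\[
\sum_{j\ge1}\ell_j^{n-q}N_j(\cB_A)\le C\cG_q(\cB_A),
\]
and $A(\xi_jx,\xi_jy)\to A(x,y)$ almost everywhere along a subsequence.

Let $\tau_j(x)\in G$ be the ordered product of the values of $A$ along the path $P_j\{x\}$, which goes from $\xi_{j-1}x$ to $\xi_jx$ by changing the coordinates one after the other. We set $\gamma_j\defeq\tau_1\dotsm\tau_j$ and
\[
A_j(x,y)\defeq\gamma_j(x)\,A(\xi_jx,\xi_jy)\,\gamma_j(y)^{-1}.
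\]
This is a connection of generation $j$, and $A_0=1$. Let $\sigma$ be an edge of $K_j$ from $x$ to $y$. The endpoints of the $i$-th segments of $P_j\{x\}$ and $P_j\{y\}$ either lie on one line parallel to an axis or are the vertices of one of the boxes forming $P_j\sigma$. If none of these boxes belongs to $\cB_A$, then
\[
\tau_j(x)\,A(\xi_jx,\xi_jy)=A(\xi_{j-1}x,\xi_{j-1}y)\,\tau_j(y),
\]
that is, $A_j(\sigma)=A_{j-1}(\sigma)$. Hence $A_j$ and $A_{j-1}$ differ on at most $N_j(\cB_A)$ edges of $K_j$.

Starting from a constant lifting $\tilde u_0$ of $u_0=b$, Lemma~\ref{lemma_regluing} gives successively liftings $\tilde u_j$ of mappings $u_j$ with $A_{\tilde u_j}=A_j$. The numbers $\ell_j^{\bar q-q}\cE_{\ell_j}(u_j)$ satisfy \eqref{eq_recursion} with $N_j(\cB_A)$ in place of $\#\cW_j$. As in \eqref{eq_convergence}, $u_j-b$ converges in $W^{q,1}(\Rset^n)$ to a limit $u-b$, and $E_{s,p}(u)\le C\cG_q(\cB_A)$ by \eqref{eq_GN}. Since $\sum_j\ell_j^nN_j(\cB_A)<+\infty$, the sequence $\tilde u_j(x)$ is eventually constant for almost every $x$, and its limit $\tilde u$ is a lifting of $u$. Along a further subsequence, $u_j\to u$ uniformly on almost every line, and so $A_j\to A_{\tilde u}$ almost everywhere. Thus, for almost every one-dimensional box and all large $j$ in this subsequence,
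\[
A_{\tilde u}(x,y)=\gamma_j(x)\,A(x,y)\,\gamma_j(y)^{-1}.
\]

By Fubini's theorem, there is $x_0\in\Omega$ such that for almost every $y$ this relation holds, for all large $j$ in the subsequence, on the $n$ segments that join $x_0$ to $y$ by changing the coordinates in order. It then expresses $\gamma_j(y)$ as a function of $\gamma_j(x_0)$ that does not depend on $j$. As $G$ is finite, we may pass to a subsequence on which $\gamma_j(x_0)$ is constant. Then $\gamma_j$ converges almost everywhere to a measurable function $\gamma:\Omega\to G$, and
\[
A(x,y)=\gamma(x)^{-1}A_{\tilde u}(x,y)\,\gamma(y)=A_{\gamma^{-1}\tilde u}(x,y)
\]
almost everywhere. So $\gamma^{-1}\tilde u$ is the required lifting of $u$.
\end{proof}

\end{document}
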